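\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{prbl}[lma]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\lgen}{lgen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
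\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generators of inductive limits]{The number of generators of inductive limits of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much the number of generators of a C*-algebra can grow in an inductive limit. We prove that a separable inductive limit of $k$-generated C*-algebras is $2k$-generated, and that for every $k$ this bound is attained by a simple unital C*-algebra. In particular, a limit of singly generated algebras is generated by two elements, but it need not be singly generated even when it is simple. We also show that the corresponding bound for self-adjoint generators is attained by subhomogeneous algebras.
\end{abstract}

\maketitle

\section{Introduction}

One of the most basic measures of the size of a C*-algebra $A$ is the number of elements needed to generate it. It is customary to count self-adjoint generators, and to write $\gen(A)$ for their least number. Thus $A$ is $k$-generated, that is, generated by $k$ arbitrary elements, exactly when $\gen(A)\leq 2k$. For a compact metrizable space $X$, one has $\gen(C(X))\leq n$ if and only if $X$ embeds in $\R^n$, so that $\gen$ is a noncommutative embedding dimension; see \cite{Nag04}.

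Interest in this invariant goes back to Kadison's question of whether every separably acting von Neumann algebra is singly generated (see \cite{Ge03}), to which the recent preprint \cite{Ope26} gives a positive answer. For separable C*-algebras, single generation holds for stable algebras \cite{OlsZam76}, for unital $\mathcal Z$-stable algebras \cite{ThiWin14}, for simple unital AH algebras with diagonal maps \cite{LiNiuRuz26}, and for simple unital tracial algebras with strict comparison \cite{EllLiNiu26b}; see also \cite{BouCasCur26} and \cite{Ma26}. On the other hand, Elliott, Li and Niu have constructed simple unital AH algebras that are not singly generated \cite{EllLiNiu26a}.

Many C*-algebras are presented as inductive limits, and it is here that $\gen$ has been least understood. The invariant does not increase in quotients, and it increases by at most one when passing to an ideal \cite[Section~2]{ThiWin14}. Thiel pointed out in \cite{Thi21} that it can increase in inductive limits: there are commutative examples in which it goes from $1$ to $2$, and limits of singly generated algebras that are not singly generated. To get around this he introduced the generator rank, which asks for generating tuples to be dense and which does not increase in limits. However, a singly generated algebra may have infinite generator rank (Remark~\ref{rmk:rank}), so the behaviour of $\gen$ itself was left undecided. Two questions arise. Is an inductive limit of singly generated C*-algebras at least finitely generated? Is it singly generated when it is simple? To our knowledge, neither has been answered before.

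In this paper we answer both questions and find the optimal bound. Let $\lgen(A)$ be the least $n$ such that every finite subset of $A$ is approximately contained, to any given accuracy, in a subalgebra with $n$ self-adjoint generators; see \ref{pgr:lgen}. Our first result compares this local invariant with the global one.

\begin{thmintro}[cf.~\ref{thm:main}]
\label{thmA}
Let $A$ be a separable C*-algebra. Then
\[
\lgen(A)\leq\gen(A)\leq 2\lgen(A).
\]
\end{thmintro}

Thus finite generation is a local property, and we obtain the following.

\begin{corintro}[cf.~\ref{cor:limits}]
\label{corB}
If $A=\varinjlim A_\lambda$ is separable, then
\[
\gen(A)\leq 2\liminf_\lambda\gen(A_\lambda).
\]
In particular, a separable inductive limit of $k$-generated C*-algebras is $2k$-generated.
\end{corintro}

For commutative algebras, this is Isbell's theorem that the inverse limit of a sequence of compact subsets of $\R^n$ embeds in $\R^{2n}$ \cite{Isb59}. The idea of doubling the number of coordinates, so that one embedding can be moved to another by shears, is due to Klee \cite{Kle55}. We apply it to noncommutative polynomials, and combine it with an approximation argument like the one used for the generator rank in \cite{Thi21}.

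Most of the work goes into showing that the factor $2$ cannot be improved.

\begin{thmintro}[cf.~\ref{thm:subhom}]
\label{thmC}
For every $n\geq 1$ there is a unital subhomogeneous C*-algebra $A=\varinjlim A_l$ such that $\gen(A_l)\leq n$ for all $l$, and $\gen(A)=2n$.
\end{thmintro}

One might expect this phenomenon to depend on the presence of finite-dimensional representations, or at least of ideals. It does not.

\begin{thmintro}[cf.~\ref{thm:simple}]
\label{thmD}
For every $n\geq 2$ there is a simple, separable, unital C*-algebra $A=\varinjlim A_l$ such that $\gen(A_l)\leq n$ for all $l$, and $\gen(A)\geq 2n-1$.

Consequently, for every $k\geq1$ there is a simple unital inductive limit of $k$-generated C*-algebras whose least number of generators is exactly $2k$.
\end{thmintro}

As in \cite{EllLiNiu26a}, we regard an off-diagonal corner of a generating tuple as a section of a vector bundle, and we use Villadsen's twisted point evaluations \cite{Vil99} to carry an obstruction along an inductive system. The argument in \cite{EllLiNiu26a} produces a finite set that is not even approximately contained in a singly generated subalgebra. In our examples no such set exists, so the obstruction has to be of a different kind. It is a relative Euler class, which prevents an approximate generating tuple at one stage from being close to a much better one at a later stage.

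Section~2 contains the generation lemmas and the facts on Euler classes that we need. In Section~3 we introduce $\lgen(A)$, prove Theorem~\ref{thmA}, and derive some permanence properties. Section~4 sets up the obstruction, and in Section~5 we use it to prove Theorems~\ref{thmC} and~\ref{thmD}.

Throughout, subalgebras are C*-subalgebras, and no unit is adjoined when we form the subalgebra $C^*(a)$ generated by a tuple $a$. The norm of a tuple is the largest norm of its entries. Polynomials are in noncommuting self-adjoint variables and have no constant term. Cohomology has integer coefficients.

\section{Preliminaries}

In this section, we collect some ways of producing small generating sets, and we fix our notation for Euler classes.

\begin{pgr}[Generators]
\label{pgr:gen}
For a C*-algebra $A$, let $\gen(A)$ be the least $n\geq1$ such that $A=C^*(a)$ for some $a\in A_\sa^n$, with $\gen(A)=\infty$ if there is no such $n$. If $A$ is unital and is generated by $1$ together with $a\in A_\sa^n$, then $\gen(A)\leq n$, because we may add a scalar to $a_1$ so as to make it positive and invertible.

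By the Menger--N\"obeling theorem \cite[Section~1.11]{Eng78}, a compact metrizable space $X$ of finite dimension embeds in $\R^{2\dim X+1}$. Hence $C(X)$ is generated by $2\dim X+1$ self-adjoint elements.
\end{pgr}

The next two lemmas are variants of standard arguments; see \cite{OlsZam76} and \cite{Nag04}.

\begin{lma}
\label{lma:matrix}
Let $n\geq2$ and $r\geq1$. Let $C$ be a unital C*-algebra generated by $1$ and at most $(n-1)r^2-r+1$ self-adjoint elements. Then $\gen(M_r(C))\leq n$.
\end{lma}

\begin{proof}
Put $b_1=\diag(1,\dots,r)$. Self-adjoint matrices $b_2,\dots,b_n\in M_r(C)$ are specified by $(n-1)r^2$ self-adjoint elements of $C$, namely the diagonal entries and the real and imaginary parts of the entries above the diagonal. Set the imaginary parts of the $r-1$ superdiagonal entries of $b_2$ equal to zero, and place the given generators in the remaining positions, padding with zeros. Finally, add scalars to the superdiagonal entries of $b_2$ so that they become positive and invertible.

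The algebra $C^*(b)$ contains the projections $e_{ii}$, and hence all the elements $e_{ii}b_se_{jj}$. Polar decomposition of $e_{ii}b_2e_{i+1,i+1}$ shows that it contains $e_{i,i+1}$. Therefore it contains all scalar matrices and all the entries of $b_2,\dots,b_n$, and so it equals $M_r(C)$.
\end{proof}

\begin{lma}
\label{lma:blocks}
Let $p_0,\dots,p_K$ be orthogonal projections in a C*-algebra $D$. For each $j$, let $D_j\subseteq p_jDp_j$ be a subalgebra with $p_j\in D_j$ and $\gen(D_j)\leq n$. Let $w_{j,i}\in p_jDp_0$ for $1\leq j\leq K$ and $2\leq i\leq n$. Then the subalgebra $D'$ generated by all the $D_j$ and all the $w_{j,i}$ satisfies $\gen(D')\leq n$.

In particular, a finite direct sum of unital C*-algebras with $\gen\leq n$ has $\gen\leq n$.
\end{lma}

\begin{proof}
Choose a generating tuple $b^{(j)}\in (D_j)_\sa^n$ for each $j$. Adding multiples of $p_j$, we may assume that the spectra of the elements $b_1^{(j)}\in D_j$ are pairwise disjoint subsets of $(0,\infty)$. Put
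\[
b_1=\sum_{j=0}^K b_1^{(j)},\qquad
b_i=\sum_{j=0}^K b_i^{(j)}+\sum_{j=1}^K(w_{j,i}+w_{j,i}^*)\quad(2\leq i\leq n).
\]
Then $C^*(b)$ contains each $p_j$, hence also $p_jb_ip_j=b_i^{(j)}$ and $p_jb_ip_0=w_{j,i}$. Thus $C^*(b)=D'$.
\end{proof}

\begin{prp}
\label{prp:homog}
Let $n\geq2$, and let $X=X_0\times\dots\times X_K$ be a product of compact metrizable spaces. Let $L_0,\dots,L_K$ be Hermitian line bundles over $X$, with $L_0$ trivial, and put $E=\bigoplus_j L_j^{\oplus q_j}$, where $q_j\geq1$. Assume that
\begin{enumerate}[label=\rm{(\roman*)}]
\item $2\dim X_j\leq (n-1)q_j^2-q_j$ for $0\leq j\leq K$;
\item for $1\leq j\leq K$, the bundle $L_j$ has a family of at most $(n-1)q_0q_j$ sections without common zeros.
\end{enumerate}
Then the algebra $D$ of continuous sections of $\End(E)$ satisfies $\gen(D)\leq n$.
\end{prp}

\begin{proof}
Let $p_j$ be the projection onto $L_j^{\oplus q_j}$. The corner $p_jDp_j=M_{q_j}(C(X))$ contains $D_j=M_{q_j}(C(X_j))$, and $\gen(D_j)\leq n$ by (i), \ref{pgr:gen} and Lemma~\ref{lma:matrix}. The elements of $p_jDp_0$ are the $q_j\times q_0$ matrices of sections of $L_j$. Choose $w_{j,2},\dots,w_{j,n}\in p_jDp_0$ so that the sections in (ii) occur among their entries, and let $D'$ be as in Lemma~\ref{lma:blocks}. It suffices to show that $D'=D$.

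Let $e_j$ be the projection onto the first copy of $L_j$, so that $e_0De_0=C(X)e_0$ and $e_jDe_0$ is the module of sections of $L_j$. Since $D'$ contains the matrix units of each $D_j$, it contains each of the chosen sections $\xi$ of $L_j$, viewed in $e_jDe_0$. For $f\in C(X_j)$ we get
\[
f\sum_\xi|\xi|^2e_0=\sum_\xi\xi^*(fe_j)\xi\in D'.
\]
The function $\sum_\xi|\xi|^2$ is invertible, so it follows that $fe_0\in D'$. By the Stone--Weierstrass theorem, $C(X)e_0\subseteq D'$. The chosen sections generate $e_jDe_0$ as a $C(X)$-module, whence $e_jDe_0\subseteq D'$ for all $j$, and therefore $De_0\subseteq D'$. As $e_0$ is full in $D$, we conclude that $D'=D$.
\end{proof}

\begin{rmk}
\label{rmk:rank}
By Lemma~\ref{lma:matrix}, the universal C*-algebra generated by two self-adjoint contractions maps onto $C([0,1]^{r^2-r},M_r)$ for every $r$. The real rank of this quotient is $\lceil (r^2-r)/(2r-1)\rceil$ by \cite{BegEva91}. The generator rank dominates the real rank and does not increase in quotients \cite{Thi21}. Hence this singly generated algebra has infinite generator rank.
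\end{rmk}

\begin{pgr}[Euler classes]
\label{pgr:euler}
Let $G$ be a finite product of unitary groups, for example a torus. Then $H^*(BG)$ is a polynomial ring. By a representation of $G$ we mean a finite-dimensional unitary representation $V$, and we write $e(V)\in H^*(BG)$ for the Euler class of the associated vector bundle. Given a $G$-invariant norm on $V$, not necessarily Euclidean, we denote by $\Ball(V)$ and $\Sph(V)$ its closed unit ball and its unit sphere. Up to equivariant homeomorphism, the pair $(\Ball(V),\Sph(V))$ does not depend on the norm.

Let $s$ be a section of a complex vector bundle $W$ over a space $X$, and suppose that $s$ has no zeros on $X_0\subseteq X$. The \emph{relative Euler class} of $s$ is the pull-back under $s$ of the Thom class of $W$. It lies in $H^*(X,X_0)$, it is natural, and its image in $H^*(X)$ is the Euler class of $W$. It is invariant under homotopies of sections that have no zeros on $X_0$, and it vanishes if $s$ has no zeros at all. We refer to \cite{MilSta74} for Thom classes and the Thom isomorphism.
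\end{pgr}

\section{The invariant $\lgen(A)$}

In this section, we introduce the local number of generators and prove that it determines $\gen(A)$ up to a factor of two.

\begin{pgr}[Local generation]
\label{pgr:lgen}
Let $A$ be a C*-algebra. We define $\lgen(A)$ to be the least $n\geq1$ with the following property: for every finite set $F\subseteq A$ and every $\eps>0$ there is $b\in A_\sa^n$ such that $\dist(x,C^*(b))<\eps$ for all $x\in F$. If there is no such $n$, we put $\lgen(A)=\infty$. Clearly $\lgen(A)\leq\gen(A)$.
\end{pgr}

\begin{pgr}[Elementary transformations]
\label{pgr:elementary}
Fix $n$, and write the elements of $A_\sa^{2n}$ as pairs $(a,b)$ with $a,b\in A_\sa^n$. For an $n$-tuple $p$ of self-adjoint polynomials in $n$ variables, define
\[
E_p(a,b)=(a+p(b),b),\qquad E'_p(a,b)=(a,b+p(a)).
\]
These are homeomorphisms of $A_\sa^{2n}$, with inverses $E_{-p}$ and $E'_{-p}$. Let $\Gamma$ be the group that they generate. Observe that $C^*(\gamma(v))=C^*(v)$ for all $\gamma\in\Gamma$ and $v\in A_\sa^{2n}$. We put
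\[
\Sigma=\{\gamma(a,0):\gamma\in\Gamma,\ a\in A_\sa^n\}.
\]
\end{pgr}

The following lemma says that a tuple in $\Sigma$ can absorb new generators under a small perturbation. The point is that the perturbed tuple is again in $\Sigma$, so that the process can be repeated.

\begin{lma}
\label{lma:absorb}
Assume that $\lgen(A)\leq n$. Let $v\in\Sigma$, $x\in A$ and $\eps>0$. Then there is $v'\in\Sigma$ such that $\|v'-v\|<\eps$ and $\dist(x,C^*(v'))<\eps$.
\end{lma}

\begin{proof}
Write $v=\gamma(a,0)$. Choose $\delta\in(0,\eps)$ such that $\|\gamma(w)-v\|<\eps$ whenever $\|w-(a,0)\|<\delta$. By assumption, there is $b\in A_\sa^n$ such that $x,a_1,\dots,a_n$ are all at distance less than $\delta$ from $C^*(b)$. Taking real parts, we find an $n$-tuple $p$ of self-adjoint polynomials with $\|p(b)-a\|<\delta$. Choose $t>0$ with $\|tb\|<\delta$, and put
\[
w=(p(b),tb).
\]
Then $\|w-(a,0)\|<\delta$ and $C^*(w)=C^*(b)$. Moreover, if $q$ is given by $q(X)=p(X/t)$, then
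\[
(tb,0)\xmapsto{\ E'_{\mathrm{id}}\ }(tb,tb)\xmapsto{\ E_{-\mathrm{id}}\ }(0,tb)\xmapsto{\ E_q\ }w,
\]
so that $w\in\Sigma$. Thus $v'=\gamma(w)$ is as required.
\end{proof}

We can now prove the upper bound.

\begin{thm}
\label{thm:main}
Let $A$ be a separable C*-algebra with $\lgen(A)\leq n$. Then, for every $a\in A_\sa^n$, the tuple $(a,0)\in A_\sa^{2n}$ is a limit of tuples that generate $A$. In particular,
\[
\lgen(A)\leq\gen(A)\leq2\lgen(A).
\]
\end{thm}

\begin{proof}
For $x\in A$ and $\eps>0$, put
\[
U(x,\eps)=\{v\in\overline\Sigma:\dist(x,C^*(v))<\eps\}.
\]
A tuple $v\in\overline\Sigma$ belongs to this set if and only if $\|p(v)-x\|<\eps$ for some polynomial $p$. Hence $U(x,\eps)$ is open in the complete metric space $\overline\Sigma$, and it is dense by Lemma~\ref{lma:absorb}. Let $(x_j)$ be a dense sequence in $A$. By Baire's theorem, $\bigcap_{j,k}U(x_j,1/k)$ is dense in $\overline\Sigma$. Every tuple in this intersection generates $A$, and $(a,0)\in\Sigma$.
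\end{proof}

\begin{cor}
\label{cor:limits}
Let $A=\varinjlim A_\lambda$ be a separable C*-algebra. Then
\[
\gen(A)\leq2\liminf_\lambda\lgen(A_\lambda)\leq 2\liminf_\lambda\gen(A_\lambda).
\]
\end{cor}

\begin{proof}
Suppose that $\lgen(A_\lambda)\leq n$ for a cofinal set of indices. Every finite subset of $A$ is approximately contained in the image of one of these algebras. Hence $\lgen(A)\leq n$, and Theorem~\ref{thm:main} applies.
\end{proof}

We record two further consequences. The first places no restriction on the connecting maps.

\begin{cor}
Let $K\geq1$ be an integer. Let $A$ be the inductive limit of a sequence of finite direct sums of algebras $C(X,M_r)$, where each $X$ is compact and metrizable with $\dim X\leq Kr^2$. Then $\gen(A)\leq4K+4$.
\end{cor}

\begin{proof}
With $n=2K+2$ we have $2\dim X+1\leq(n-1)r^2-r+1$. Now apply Lemmas~\ref{lma:matrix} and~\ref{lma:blocks}, and then Corollary~\ref{cor:limits}.
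\end{proof}

Recall from \cite{BarSza16} that a $*$-homomorphism $\varphi\colon A\to B$ is \emph{sequentially split} if there is a $*$-homomorphism $\psi\colon B\to\ell^\infty(A)/c_0(A)$ such that $\psi\circ\varphi$ is the inclusion by constant sequences. It is shown there that if $\alpha$ is a Rokhlin action of a second countable compact group on a separable C*-algebra $B$, then the inclusion $B^\alpha\subseteq B$ is sequentially split.

\begin{cor}
Let $A$ be separable, and let $\varphi\colon A\to B$ be sequentially split. Then $\gen(A)\leq2\gen(B)$. In particular, $\gen(B^\alpha)\leq2\gen(B)$ for every Rokhlin action $\alpha$ of a second countable compact group on a separable C*-algebra $B$.
\end{cor}

\begin{proof}
Let $b\in B_\sa^n$ generate $B$, and lift $\psi(b)$ to a bounded sequence $(b^{(j)})$ in $A_\sa^n$. Given a finite set $F\subseteq A$ and $\eps>0$, choose polynomials $p_x$ with $\|p_x(b)-\varphi(x)\|<\eps$ for $x\in F$. Applying $\psi$, we get $\|p_x(b^{(j)})-x\|<\eps$ for all large $j$. Hence $\lgen(A)\leq n$.
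\end{proof}

\section{An obstruction to generation}

In this section, we give a criterion for an inductive limit not to be generated by $g$ self-adjoint elements. It applies even when all the algebras in the system need fewer than $g$.

Given finite-dimensional Hilbert spaces $S$ and $Q$ and an operator $T$ on $S\oplus Q$, we write $\partial T\in\Hom(S,Q)$ for the lower left corner of $T$. We apply $\partial$ entrywise to tuples. A tuple $b$ of self-adjoint operators is at distance $\|\partial b\|$ from its block diagonal part.

\begin{pgr}[Test data]
\label{pgr:test}
A \emph{test datum of degree $g$} is a tuple $\tau=(G,Y,V,S,Q)$ with the following ingredients. The group $G$ is a finite product of unitary groups, $Y$ is a closed manifold with a smooth free $G$-action, and $V,S,Q$ are non-zero representations of $G$, with a given invariant norm on $V$. We require that $e(V)\neq0$ and that
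\begin{equation}
\label{eq:test}
e(\Hom(S,Q))^g=e(V)\,c
\end{equation}
for a class $c\in H^*(BG)$ whose image in $H^*(Y/G)$ is not zero.

Let $G$ act on $\End(S\oplus Q)$ by conjugation, and let
\[
D_\tau=C\big(Y\times\Ball(V),\End(S\oplus Q)\big)^G
\]
be the C*-algebra of equivariant continuous functions. We denote by $D_\tau^0$ the subalgebra of functions that do not depend on the variable in $Y$.

The space $Z_\tau=(Y\times\Ball(V))/G$ is a disc bundle over $Y/G$, and $D_\tau$ is the section algebra of the endomorphism bundle of the vector bundle over $Z_\tau$ associated with $S\oplus Q$. In particular, evaluation at each point maps $D_\tau$ onto $\End(S\oplus Q)$. By compactness, there are a finite set $F_\tau\subseteq D_\tau$ and $\eta_\tau>0$ such that
\begin{equation}
\label{eq:Ftau}
\max_{x\in F_\tau}\|\partial x(y,v)\|\geq\eta_\tau\qquad\text{for all }(y,v)\in Y\times\Ball(V).
\end{equation}
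\end{pgr}

\begin{lma}
\label{lma:zero}
Let $\tau$ be a test datum of degree $g$. Let $f\in(D_\tau^0)^g$ and $h\in (D_\tau)^g$ satisfy
\[
\|\partial h(y,v)-\partial f(v)\|<\|\partial f(v)\|\qquad\text{for all }y\in Y,\ v\in\Sph(V).
\]
Then $\partial h$ vanishes at some point of $Y\times\Ball(V)$.
\end{lma}

\begin{proof}
Put $W=\Hom(S,Q)^g$. The map $\partial f\colon\Ball(V)\to W$ is equivariant and has no zeros on $\Sph(V)$. It therefore defines a section of the bundle associated with $W$ over $EG\times_G\Ball(V)$, with a relative Euler class in
\[
H^*\big(EG\times_G\Ball(V),\,EG\times_G\Sph(V)\big).
\]
By the Thom isomorphism, this class equals $U\cup c'$, where $U$ is the Thom class of $V$ and $c'\in H^*(BG)$. Restriction to the zero section gives $e(W)=e(V)c'$. Since $H^*(BG)$ is a domain and $e(V)\neq0$, it follows from \eqref{eq:test} that $c'=c$.

Now pull back along the classifying map $Y/G\to BG$. The section over $Z_\tau$ defined by $\partial f$ has relative Euler class $U\cup c$, and this is not zero, by the Thom isomorphism over $Y/G$. By assumption, the linear homotopy from $\partial f$ to $\partial h$ has no zeros on $Y\times\Sph(V)$. Hence the section defined by $\partial h$ has the same non-zero relative Euler class, and so it has a zero.
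\end{proof}

The next lemma turns generation into a lower bound for corners that is uniform over all representations.

\begin{lma}
\label{lma:margin}
Let $a\in A_\sa^g$ generate a C*-algebra $A$, let $F\subseteq A$ be finite, and let $\eta>0$. Then there is $\delta>0$ with the following property. Let $A'\subseteq A$ be a subalgebra containing $F$, let $a'\in(A')_\sa^g$ satisfy $\|a'-a\|<\delta$, and let $\pi$ be a representation of $A'$ on a finite-dimensional space $S\oplus Q$. If $\max_{x\in F}\|\partial\pi(x)\|\geq\eta$, then $\|\partial\pi(a')\|>2\delta$.
\end{lma}

\begin{proof}
For $x\in F$, choose a polynomial $p_x$ with $\|p_x(a)-x\|<\eta/3$. Choose $\delta\in(0,1)$ such that $\|p_x(b)-p_x(b')\|<\eta/3$ for all $x\in F$, whenever $b$ and $b'$ are self-adjoint $g$-tuples of norm at most $\|a\|+1$ in any C*-algebra and $\|b-b'\|\leq2\delta$.

Let $A'$, $a'$ and $\pi$ be as in the statement. Then $\|p_x(a')-x\|<2\eta/3$. Suppose that $\|\partial\pi(a')\|\leq2\delta$, and let $b$ be the block diagonal part of $\pi(a')$. Then $\|p_x(b)-\pi(x)\|<\eta$. Since $p_x(b)$ is block diagonal, we get $\|\partial\pi(x)\|<\eta$ for every $x\in F$, a contradiction.
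\end{proof}

Together, the two lemmas give the criterion.

\begin{thm}
\label{thm:obstruction}
Let $A$ be the closure of an increasing union of subalgebras $A_1\subseteq A_2\subseteq\cdots$. Let $F\subseteq A_1$ and $F_m\subseteq A_{m+1}$ be finite sets, and let $\eta>0$ and $\eta_m>0$, for $m\geq1$. Suppose that for all $l>m\geq1$ there are a test datum $\tau=(G,Y,V,S,Q)$ of degree $g$ and a $*$-homomorphism $\psi\colon A_l\to D_\tau$ such that
\begin{enumerate}[label=\rm{(\roman*)}]
\item $\psi(A_m)\subseteq D_\tau^0$;
\item $\max_{x\in F}\|\partial\psi(x)(v)\|\geq\eta$ for all $v\in\Sph(V)$;
\item $\max_{x\in F_m}\|\partial\psi(x)(y,v)\|\geq\eta_m$ for all $(y,v)\in Y\times\Ball(V)$.
\end{enumerate}
Then $\gen(A)>g$.
\end{thm}

\begin{proof}
Suppose that $a\in A_\sa^g$ generates $A$. Let $\delta$ be given by Lemma~\ref{lma:margin} for $F$ and $\eta$. Choose $m$ and $a'\in(A_m)_\sa^g$ with $\|a'-a\|<\delta$. Next, let $\delta'$ be given by Lemma~\ref{lma:margin} for $F_m$ and $\eta_m$. Choose $l>m$ and $a''\in(A_l)_\sa^g$ with $\|a''-a\|<\min(\delta,\delta')$.

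Take $\tau$ and $\psi$ for this pair $(m,l)$, and put $f=\psi(a')$ and $h=\psi(a'')$. By (i), the entries of $f$ belong to $D_\tau^0$. By (ii) and the choice of $\delta$, for $y\in Y$ and $v\in\Sph(V)$ we have
\[
\|\partial f(v)\|>2\delta>\|a''-a'\|\geq\|\partial h(y,v)-\partial f(v)\|.
\]
Hence $\partial h$ has a zero, by Lemma~\ref{lma:zero}. However, (iii) and the choice of $\delta'$ give $\|\partial h(y,v)\|>2\delta'$ at every point. This is a contradiction.
\end{proof}

\section{Optimality of the bound}

In this section, we construct the algebras in Theorems~\ref{thmC} and~\ref{thmD}. We begin with the subhomogeneous ones, for which a single test datum is enough.

\begin{thm}
\label{thm:subhom}
For every $n\geq1$ there is a unital subhomogeneous C*-algebra $A$ with $\gen(A)=2n$ that is the closure of an increasing union of unital subalgebras $A_l$ with $\gen(A_l)\leq n$.
\end{thm}

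\begin{proof}
For $n=1$, take the continuous functions on the topologist's sine curve, as in \cite{Thi21}. Assume from now on that $n\geq2$, and put $q=13$.

Let $L$ be the hyperplane bundle over $\CP^{(n-2)q}$, let $\theta$ denote the trivial line bundle, and put $E=\theta^{\oplus q}\oplus L$. Over the projective bundle $\mathbb P(E)$, let $\ell\subseteq E$ be the tautological line bundle, and let $T=\Hom(\ell,\ell^\perp)$. Then $T$ has rank $q$, and $\theta\oplus T\cong\ell^*\otimes E$.

We claim that $c_q(T)^{n-1}\neq0$. Put $h=c_1(\ell^*)$ and $z=c_1(L)$. The ring $H^*(\mathbb P(E))$ is free over $\Z[z]/(z^{(n-2)q+1})$ with basis $1,h,\dots,h^q$, and $h^q(h+z)=0$. The total Chern class of $T$ is $(1+h)^q(1+h+z)$, so that
\[
c_q(T)=h^q+q\beta,\qquad\text{where }\beta=h^{q-1}(h+z).
\]
If $n=2$, then $z=0$ and $c_q(T)=(q+1)h^q\neq0$. If $n\geq3$, note that $h\beta=0$, and hence also $\beta^2=0$. Therefore
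\[
c_q(T)^{n-1}=h^{q(n-1)}=(-z)^{q(n-2)}h^q\neq0,
\]
which proves the claim.

Let $G=U(q)$, and let $Y$ be the unitary frame bundle of $T$. Let $S=\C$ be the trivial representation, let $Q=\C^q$ be the standard one, and let $V=\Hom(S,Q)^n$ with the norm $\|v\|=\max_i\|v_i\|$. We have $e(V)=c_q^n$ and $e(\Hom(S,Q))^{2n-1}=e(V)c_q^{n-1}$. By the claim, $\tau=(G,Y,V,S,Q)$ is a test datum of degree $2n-1$.

Since $\End(\theta\oplus T)\cong\End(E)$, the algebra $D_\tau$ is the section algebra of $\End(E)$ pulled back to $Z_\tau$. Here $\dim Z_\tau=2(2n-1)q$. We apply Proposition~\ref{prp:homog} with $X_0=Z_\tau$ and $q_0=q$, and with $X_1$ a point and $q_1=1$. Condition (i) holds because $4(2n-1)\leq13(n-1)-1$. Condition (ii) holds because $L$ has $(n-2)q+1$ sections without common zeros. Thus $\gen(D_\tau)\leq n$.

Define $x_1,\dots,x_n\in D_\tau^0$ by $x_i(v)=v_i+v_i^*$, and let $P=C^*(1,x_1,\dots,x_n)$. Let $A$ be the C*-algebra of all convergent sequences $(b_j)_{j\geq1}$ in $D_\tau$ whose limit belongs to $P$. It is unital and subhomogeneous. Let $A_l\subseteq A$ consist of the sequences with $b_l=b_{l+1}=\cdots$. Then $\bigcup_lA_l$ is dense in $A$, and $A_l\cong D_\tau^{\oplus(l-1)}\oplus P$. Hence $\gen(A_l)\leq n$ by Lemma~\ref{lma:blocks}, and $\gen(A)\leq2n$ by Corollary~\ref{cor:limits}.

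For the reverse inequality we use Theorem~\ref{thm:obstruction}. Let $F=\{x_1,\dots,x_n\}\subseteq P=A_1$ and $\eta=1$. Let $F_m$ be the copy of $F_\tau$ in the $m$-th coordinate, and let $\eta_m=\eta_\tau$. For $l>m$, let $\psi\colon A_l\to D_\tau$ be the $m$-th coordinate map. Then $\psi(A_m)=P\subseteq D_\tau^0$, which is (i). Condition (ii) holds because $\partial x_i(v)=v_i$, and (iii) is \eqref{eq:Ftau}. Therefore $\gen(A)>2n-1$.
\end{proof}

We now turn to simple algebras. Following \cite{Goo92} and \cite{Dad00}, we force simplicity by adding finite-dimensional representations to the connecting maps. The difficulty lies in condition (ii) of Theorem~\ref{thm:obstruction}, where one finite set $F$ has to serve for all $m$. We achieve this by letting $F$ act through generic matrices on most of one direct summand.

For the rest of the construction, fix $n\geq2$ and put $g=2n-2$.

\begin{pgr}[The algebras $R_k$]
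\label{pgr:Rk}
For $k\geq1$, let $\Omega_k$ be the set of all $(n-1)$-tuples $\omega$ of self-adjoint contractions in $M_k(M_j)$, where $j=j(\omega)\geq1$ is arbitrary. For $1\leq i\leq n-1$, let
\[
y_i^{(k)}\in M_k\Big(\prod_{\omega\in\Omega_k}M_{j(\omega)}\Big)
\]
be the element whose $\omega$-coordinate is $\omega_i$. Let $R_k$ be the C*-algebra generated by $1$ and the entries of these $k\times k$ matrices. It is residually finite-dimensional, and it is generated by $1$ and $(n-1)k^2$ self-adjoint elements.

Let $D$ be a unital residually finite-dimensional C*-algebra, and let $z_1,\dots,z_{n-1}\in M_k(D)$ be self-adjoint contractions. Then there is a unique unital $*$-homomorphism $R_k\to D$ that carries each $y_i^{(k)}$ to $z_i$. Indeed, the norm of a polynomial in the entries of the $z_i$ is computed in finite-dimensional representations of $D$, and each of these gives a point of $\Omega_k$.

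In particular, identifying $M_{kt}(R_{kt})$ with $M_k(M_t(R_{kt}))$, we obtain a unital $*$-homomorphism
\[
\iota\colon R_k\to M_t(R_{kt})
\]
that carries $y_i^{(k)}$ to $y_i^{(kt)}$. It is injective. To see this, take $\omega\in\Omega_k$ and regard $\omega\otimes1_t$ as a point of $\Omega_{kt}$. Composing $\iota$ with the corresponding representation of $M_t(R_{kt})$ gives $t$ copies of the representation of $R_k$ defined by $\omega$.
\end{pgr}

\begin{pgr}[A family of representations]
\label{pgr:family}
Let $k$ be even and $r\geq k$, and regard $\C^k$ as the span of the first $k$ coordinates of $\C^r$. Let $p'\in M_k$ be a projection of rank $k/2$. Put
\[
S=\C^r\otimes\C,\qquad Q_0=\C^r\otimes\C^{10},\qquad\text{so that }S\oplus Q_0=\C^r\otimes\C^{11}.
\]
Let $V$ be the space of tuples $v=(v_1,\dots,v_{n-1},w)$ with
\[
v_i\in\Hom(\C^k,\C^k\otimes\C^{10}),\qquad
w\in\Hom\big(p'\C^k,((1-p')\C^k)\otimes\C^{10}\big).
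\]
We view the $v_i$ and $w$ as operators from $S$ to $Q_0$, extended by zero. We give $V$ the norm $\|v\|=\max(\|v_1\|,\dots,\|v_{n-1}\|,10\|w\|)$. Its complex dimension is
\begin{equation}
\label{eq:kappa}
\dim V=10\big(n-\tfrac34\big)k^2.
\end{equation}

For $v\in\Ball(V)$, the self-adjoint contractions $v_i+v_i^*\in M_k(M_{11})$ define a representation of $R_k$ on $\C^{11}$. Let $\pi_v$ be the induced representation of $M_r(R_k)$ on $S\oplus Q_0$, and put
\[
\rho_v=\Ad(e^{w-w^*})\circ\pi_v.
\]
For each $a\in M_r(R_k)$, the function $v\mapsto\rho_v(a)$ is continuous. If $\lambda\in\T$ and $u_\lambda=\bar\lambda 1_S\oplus1_{Q_0}$, then $\rho_{\lambda v}=\Ad(u_\lambda)\circ\rho_v$.
\end{pgr}

\begin{lma}
\label{lma:family}
In the setting of \ref{pgr:family}, let $x_i=y_i^{(k)}\oplus\alpha_i$ and $p=p'\oplus\alpha_0$ in $M_r(R_k)$, where $\alpha_1,\dots,\alpha_{n-1}\in M_{r-k}$ are scalar self-adjoint contractions and $\alpha_0\in M_{r-k}$ is a scalar projection. Then
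\[
\max\big(\|\partial\rho_v(p)\|,\|\partial\rho_v(x_1)\|,\dots,\|\partial\rho_v(x_{n-1})\|\big)\geq\tfrac1{20}
\qquad\text{for all }v\in\Sph(V).
\]
\end{lma}

\begin{proof}
Put $K=w-w^*$, so that $\|K\|=\|w\|\leq1/10$. Suppose first that $\|v_i\|=1$ for some $i$. The images of scalar matrices under $\pi_v$ are block diagonal, so $\partial\pi_v(x_i)=v_i$. Since $\|\rho_v(x_i)-\pi_v(x_i)\|\leq2\|K\|$, we get $\|\partial\rho_v(x_i)\|\geq4/5$.

Otherwise $\|w\|=1/10$. The projection $P=\pi_v(p)=p\otimes1_{11}$ is block diagonal and satisfies $wP=w$ and $Pw=0$. Hence $[K,P]=w+w^*$. By Taylor's formula,
\[
\big\|e^KPe^{-K}-P-[K,P]\big\|\leq\tfrac12\big\|[K,[K,P]]\big\|\leq\|w\|^2.
\]
Therefore $\|\partial\rho_v(p)\|\geq\|w\|-\|w\|^2>1/20$.
\end{proof}

\begin{pgr}[The inductive system]
\label{pgr:system}
We construct separable, unital, residually finite-dimensional algebras
\[
A_l=B_l\oplus\bigoplus_{1\leq m<l}D_{m,l},\qquad B_l=M_{r_l}(R_{k_l}),
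\]
together with unital embeddings $\varphi_l\colon A_l\to A_{l+1}$. We write $a_B$ and $a_m$ for the components of $a\in A_l$ in $B_l$ and in $D_{m,l}$. The integers $k_l$ will be even, and they will satisfy
\begin{equation}
\label{eq:ratio}
k_l\leq r_l\qquad\text{and}\qquad\big(n-\tfrac34\big)k_l^2>(n-1)r_l^2.
\end{equation}

Start with $k_1=r_1=2$, so that $A_1=M_2(R_2)$. Put $p=e_{11}$ and $x_i=y_i^{(2)}$, and let $F=\{p,x_1,\dots,x_{n-1}\}\subseteq A_1$. At every stage we will have
\begin{equation}
\label{eq:shape}
(x_i)_B=y_i^{(k_l)}\oplus\alpha_i\qquad\text{and}\qquad p_B=p'\oplus\alpha_0\qquad\text{in }B_l,
\end{equation}
with $p'\in M_{k_l}$ a scalar projection of rank $k_l/2$ and $\alpha_0,\dots,\alpha_{n-1}$ scalar matrices, all depending on $l$. We denote by $S_l$, $Q_{0,l}$, $V_l$ and $\rho^{(l)}$ the objects that \ref{pgr:family} associates with $k_l$, $r_l$ and this $p'$.

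Suppose that $A_1\subseteq\dots\subseteq A_l$ have been constructed, and that a dense sequence $(a^{m,j})_{j\geq1}$ has been fixed in each $A_m$. Since $A_l$ is residually finite-dimensional, there is a unital representation $\sigma_l\colon A_l\to M_{d_l}$ with
\begin{equation}
\label{eq:norming}
\|\sigma_l(a^{m,j})\|\geq\tfrac12\|a^{m,j}\|\qquad\text{for all }m,j\leq l.
\end{equation}
Passing to a multiple, we may assume that $d_l\geq10r_l$.

\emph{The summand $B_{l+1}$.} Put $k_{l+1}=k_lt$ and $r_{l+1}=r_lt+d_l$, with $t$ so large that \eqref{eq:ratio} holds for $l+1$. The map $\iota$ of \ref{pgr:Rk} induces an embedding of $B_l$ into $M_{r_l}(M_t(R_{k_{l+1}}))=M_{r_lt}(R_{k_{l+1}})$, also denoted by $\iota$. Define
\[
\varphi_l(a)_B=\iota(a_B)\oplus\sigma_l(a),
\]
where $\sigma_l(a)$ is regarded as a scalar matrix. Then \eqref{eq:shape} holds for $l+1$.

\emph{The summands $D_{m,l+1}$.} Let $m\leq l$, and write $r=r_m$. Put
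\[
N=10gr^2-\dim V_m\qquad\text{and}\qquad N_j=grd_j\quad(m\leq j\leq l).
\]
By \eqref{eq:kappa} and \eqref{eq:ratio}, and since $n-\frac34\leq g$, we have
\begin{equation}
\label{eq:N}
0\leq N<10(n-1)r^2.
\end{equation}
Let $G$ be the torus with coordinates $(\lambda,\mu_m,\dots,\mu_l)$. It acts freely, factor by factor, on the product of Euclidean spheres
\[
Y=\Sph(\C^{N+1})\times\prod_{j=m}^l\Sph(\C^{N_j+1}).
\]
Let it act on $V=V_m$ by $\lambda$, on $S=S_m$ by $\bar\lambda$, and on
\[
Q=Q_{0,m}\oplus\C^{d_m}\oplus\dots\oplus\C^{d_l}\qquad\text{by }1\oplus\mu_m\oplus\dots\oplus\mu_l.
\]
Put $\tau(m,l+1)=(G,Y,V,S,Q)$, and let $D_{m,l+1}=D_{\tau(m,l+1)}$ be the algebra of equivariant functions, as in \ref{pgr:test}. Define
\[
\varphi_l(a)_m(y,v)=
\begin{cases}
\rho^{(l)}_v(a_B)\oplus\sigma_l(a)&\text{if }m=l,\\
a_m(y',v)\oplus\sigma_l(a)&\text{if }m<l,
\end{cases}
\]
where $y'$ is obtained from $y$ by omitting the last factor. These functions are equivariant, because $G$ acts on $\C^{d_l}$ by scalars.

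The map $\varphi_l$ is unital, and it is injective because $\iota$ is. This completes the construction. We put $A=\varinjlim(A_l,\varphi_l)$, and regard each $A_l$ as a subalgebra of $A$.
\end{pgr}

\begin{lma}
\label{lma:datum}
For $m\leq l$, the tuple $\tau(m,l+1)$ is a test datum of degree $g$, and $\gen(D_{m,l+1})\leq n$.
\end{lma}

\begin{proof}
We keep the notation of \ref{pgr:system}. Let $u,u_j\in H^2(BG)$ be the Euler classes of the characters $\lambda,\mu_j$. The representation $\Hom(S,Q)$ is the sum of $10r^2$ copies of $\lambda$ and, for each $j$, of $rd_j$ copies of $\lambda\mu_j$. Also, $e(V)=u^{\dim V}\neq0$. Hence \eqref{eq:test} holds with
\[
c=u^N\prod_{j=m}^l(u+u_j)^{N_j}.
\]
In the cohomology of $Y/G=\CP^N\times\prod_j\CP^{N_j}$ we have $u^{N+1}=0$. Thus $c$ maps to $u^N\prod_ju_j^{N_j}$, which is not zero. This proves the first assertion.

For the second, note that $Z_{\tau(m,l+1)}=Z_0\times\prod_j\CP^{N_j}$, where
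\[
Z_0=\big(\Sph(\C^{N+1})\times\Ball(V)\big)/\T,\qquad\dim Z_0=2(N+\dim V)=40(n-1)r^2.
\]
The bundle associated with $S\oplus Q$ is
\[
\theta^{\oplus10r}\oplus L^{\oplus r}\oplus\bigoplus_{j=m}^lL_j^{\oplus d_j},
\]
where $\theta$ is trivial, and $L$ and $L_j$ correspond to $\bar\lambda$ and $\mu_j$. The coordinates on the spheres, conjugated in the case of $L$, give $N+1$ sections of $L$ and $N_j+1$ sections of $L_j$ without common zeros.

We apply Proposition~\ref{prp:homog}, assigning the factor $Z_0$ to the trivial summand, a point to $L^{\oplus r}$, and $\CP^{N_j}$ to $L_j^{\oplus d_j}$. Since $d_j\geq10r_j\geq10r$, we have
\begin{align*}
2\dim Z_0&=80(n-1)r^2\leq(n-1)(10r)^2-10r,\\
2\dim\CP^{N_j}&=8(n-1)rd_j\leq(n-1)d_j^2-d_j,
\end{align*}
which gives condition (i). Condition (ii) holds because $N+1\leq10(n-1)r^2$ by \eqref{eq:N}, and because $N_j+1\leq10(n-1)rd_j$.
\end{proof}

\begin{lma}
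\label{lma:simple}
The algebra $A$ is simple.
\end{lma}

\begin{proof}
Every non-zero closed ideal of $A$ contains a non-zero element $a$ of some $A_m$. Choose $j$ with $\|a-a^{m,j}\|<\|a\|/4$, and let $l\geq m,j$. By \eqref{eq:norming},
\[
\|\sigma_l(a)\|\geq\tfrac12\cdot\tfrac34\|a\|-\tfrac14\|a\|>0.
\]
The component of $a$ in $B_{l+1}$ has the non-zero scalar matrix $\sigma_l(a)$ as a corner, so it is full. Each of the other components of $a$ in $A_{l+1}$ is a nowhere vanishing section of a bundle of matrix algebras over a compact space, so it is full as well. Hence the ideal contains $1$.
\end{proof}

Everything is now in place for the last of our main results.

\begin{thm}
\label{thm:simple}
For every $n\geq2$ there is a simple, separable, unital C*-algebra $A$ with
\[
2n-1\leq\gen(A)\leq2n
\]
that is the closure of an increasing union of unital subalgebras with $\gen\leq n$.

In particular, for every $k\geq1$ there is a simple unital inductive limit of $k$-generated C*-algebras that is $2k$-generated but not $(2k-1)$-generated.
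\end{thm}

\begin{proof}
Let $A$ be the algebra constructed in \ref{pgr:system}. It is separable and unital, and it is simple by Lemma~\ref{lma:simple}. For $l\geq2$ we have $k_l\leq r_l-1$, and hence
\[
(n-1)k_l^2\leq(n-1)r_l^2-r_l+1.
\]
Thus $\gen(B_l)\leq n$ by Lemma~\ref{lma:matrix}. Lemmas~\ref{lma:datum} and~\ref{lma:blocks} now give $\gen(A_l)\leq n$ for $l\geq2$, and Corollary~\ref{cor:limits} gives $\gen(A)\leq2n$.

For the lower bound, we verify the hypotheses of Theorem~\ref{thm:obstruction} with $g=2n-2$. Let $F$ be as in \ref{pgr:system}, and let $\eta=1/20$. Let $F_m\subseteq D_{m,m+1}\subseteq A_{m+1}$ and $\eta_m$ be given by \eqref{eq:Ftau} for $\tau(m,m+1)$. For $l>m$, take $\tau=\tau(m,l)$, which is a test datum of degree $g$ by Lemma~\ref{lma:datum}, and let $\psi\colon A_l\to D_{m,l}$ be the coordinate projection.

For $a\in A_m$, with component $a_B$ in $B_m$, we have
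\[
\psi(a)(y,v)=\rho_v^{(m)}(a_B)\oplus\sigma_m(a)\oplus\dots\oplus\sigma_{l-1}(a).
\]
This does not depend on $y$, which is condition (i). It also shows that $\|\partial\psi(a)(v)\|=\|\partial\rho_v^{(m)}(a_B)\|$. Hence condition (ii) follows from \eqref{eq:shape} and Lemma~\ref{lma:family}. Finally, for $x\in F_m$, the function $\psi(x)$ is obtained from $x$ by adding direct summands that act on subspaces of $Q$. This does not change the norm of the lower left corner, so condition (iii) follows from \eqref{eq:Ftau}. We conclude that $\gen(A)>2n-2$.

For the last assertion, take $n=2k$. Then $\gen(A)$ is $4k-1$ or $4k$, and in both cases the least number of generators of $A$ is $2k$.
\end{proof}

Theorem~\ref{thm:simple} determines the optimal bound for simple algebras when arbitrary generators are counted. For self-adjoint generators it leaves a gap of one. Its proof also relies on the large algebras $R_k$, for which we have found no nuclear substitute. We therefore end with the following questions, which we have not been able to settle.

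\begin{prbl}
Let $n\geq2$. Is there a simple separable C*-algebra $A$ with $\lgen(A)=n$ and $\gen(A)=2n$? Is there a simple, separable, nuclear C*-algebra $A$ with $\lgen(A)<\gen(A)$?
\end{prbl}

\end{document}
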